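\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\hA}{\hat{A}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\murow}{\mu_{\mathrm{row}}}
\newcommand{\mucol}{\mu_{\mathrm{col}}}

\title{A Short Proof of the Nearest Neighbor Error Bound for Blind Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of an $m\times n$ matrix from the latent variable model, when each entry is revealed with probability $p$ and corrupted by noise. Li, Shah, Song and Yu bounded the mean squared error of the user-user fixed radius nearest neighbor estimator in this setting. We give a one-page proof of their main theorem, in corrected form and with explicit constants. It combines a tail bound for a single pair of rows with a pointwise inequality that charges each misjudged row separately. It needs no event on which all estimated distances are accurate, and no tail bounds for the number of neighbors or the size of an overlap. The correction is unavoidable, because the printed statement is false. After two adjustments to the way the noise level enters, we prove it with leading coefficient $1+\varepsilon$ for every $\varepsilon>0$, and we refute it for $\varepsilon=0$. As a byproduct, the estimator is consistent for every bounded measurable latent function whenever $mp\to\infty$ and $np^2\to\infty$.
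\end{abstract}

\begin{IEEEkeywords}
Blind regression, matrix estimation, latent variable model, collaborative filtering, nearest neighbor methods
\end{IEEEkeywords}

\section{Introduction}

Let $A$ be an unknown $m\times n$ matrix, of which we see a random subset of entries with additive noise. User-user collaborative filtering estimates an entry by finding the rows that resemble the target row and averaging their observations in the target column. Li, Shah, Song and Yu \cite{LSSY} studied this rule when every entry of $A$ is a fixed function of a hidden row feature and a hidden column feature, a problem they named \emph{blind regression}. Their main theorem bounds the mean squared error in terms of the probability that a random row is close to the target row.

\subsection{Our Contributions}

We give a short, self-contained proof of that theorem. The argument in \cite{LSSY} uses five lemmas. It treats the bias, the variance and the absence of neighbors separately, and it keeps track of events on which the overlaps are large, the close rows are numerous, and all close rows are accepted. We replace this by one pointwise inequality (Lemma~\ref{lem:loss}). Its right side is linear in the accept or reject decisions for the individual rows, so its expectation involves only one row at a time.

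We do not prove the statement exactly as printed, because it is false. Three changes are needed.
\begin{enumerate}
\item The offset of the threshold must be twice the noise variance. A sub-gaussian bound on the noise cannot take its place.
\item The variance terms must scale with the noise variance.
\item The bias has an additional term with a logarithmic factor. It can be absorbed by multiplying the leading term by $1+\varepsilon$, for any $\varepsilon>0$.
\end{enumerate}
Proposition~\ref{prop:false} shows that each change is necessary. With these changes we obtain the full theorem, with no extra hypothesis and for all $m,n\ge2$ (Corollary~\ref{cor:printed}). The convergence rates of \cite{LSSY} are unaffected. Our Theorem~\ref{thm:main} also dispenses with the required gap between the two thresholds, which frees the consistency result from any condition relating $\log m$ to $np^2$.

\subsection{Related Literature}

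\subsubsection*{Collaborative Filtering}
The blind regression model was introduced in \cite{LLSS}, and a related smoothing method for graphons was analyzed in \cite{ZLZ}; see \cite{CS} for a survey. The closest work is \cite{LSSY}. From it we take the model, the estimator, the constant $K$, the conditional bias-variance decomposition, and the idea of comparing the selected rows with the truly close ones.

Later papers analyze nearest neighbors with estimated distances for sparser data \cite{BCSY}, observed column covariates \cite{Yu}, adaptive sampling \cite{DTTKMS}, and two-sided or weighted averages \cite{SPD1,SPD2}. The usual route is to control the errors of the estimated distances simultaneously and then to analyze the average on that event. Lemmas 5.1 and 5.2 of \cite{Yu} are a clear instance. Our proof avoids this step. We know of no earlier use of Lemma~\ref{lem:loss} in this literature, and of no earlier report of the failure of the printed bound.

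\subsubsection*{Local Averaging}
When distances are known exactly, the risk of a fixed radius average is classically bounded through the inverse moment of a binomial count \cite[Lemma 4.1 and Ch.~5]{GKKW}. Our argument carries that computation over to estimated distances. Bounding by a cutoff plus the sum of the excesses over it is a standard device for maxima \cite{LR}, and Lemma~\ref{lem:tail} is the usual proof of Bernstein's inequality \cite{Ver}, averaged over the overlap.

\subsection{Organization of the Paper}

Sections \ref{sec:setup} and \ref{sec:alg} describe the model and the estimator. Section~\ref{sec:main} states the results and their implications, and Section~\ref{sec:disc} discusses them. Appendix~\ref{app:main} contains the whole proof of the main theorem. Appendix~\ref{app:false} contains the counterexamples.

\section{Setup}\label{sec:setup}

\subsection{Our Model}

We use the model of \cite{LSSY}, with $m,n\ge2$. The following four families of random variables are mutually independent, and each is i.i.d.
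\begin{itemize}
\item Row features $x_1,\dots,x_m$, with Borel law $\murow$ on a Polish space.
\item Column features $y_1,\dots,y_n$, with Borel law $\mucol$ on a Polish space.
\item Noise variables $N(u,i)$, with mean $0$, variance $\tau^2$, and $\|N(u,i)\|_{\psi_2}\le\sigma$ for some $\sigma>0$. Here $\|X\|_{\psi_2}=\inf\{t>0:\E e^{X^2/t^2}\le2\}$ is the sub-gaussian norm.
\item Masking variables $M(u,i)\sim\mathrm{Bernoulli}(p)$, where $0<p\le1$.
\end{itemize}
The latent function $f$ is measurable and $|f|\le D$. We set $A(u,i)=f(x_u,y_i)$ and $Z(u,i)=A(u,i)+N(u,i)$. The value $Z(u,i)$ is revealed only if $M(u,i)=1$.

Logarithms are natural. We write
\[
\ell=(n-1)p^2,\qquad K=\Big(\frac{2D}{\sqrt{\log2}}+2\sigma\Big)^2,\qquad B=4D^2+\tau^2,\qquad \delta(s)=\exp\Big(-\frac{\ell s^2}{5K^2}\Big).
\]
Jensen's inequality gives $\tau^2\le\sigma^2\log2$, so $B\le K$. The squared distance between two row features, and the local mass around a feature, are
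\[
d(x,x')=\int\big(f(x,y)-f(x',y)\big)^2\,\mucol(dy)\le4D^2,\qquad \phi(x,r)=\murow\{x':d(x,x')\le r\}.
\]

\subsection{Problem Statement}

All entries play the same role, so we estimate $A(1,1)$. We want to bound
\[
\risk(x)=\E\big[(\hA(1,1)-A(1,1))^2\,\big|\,x_1=x\big].
\]
The mean squared error over the whole matrix is then $\MSE(\hA)=\int\risk\,d\murow$.

\section{Algorithm}\label{sec:alg}

For a row $v$, let $J_v=\{j\ge2:M(1,j)=M(v,j)=1\}$ be its overlap with row $1$. Its dissimilarity from row $1$ is
\[
\rho_v=\frac1{|J_v|}\sum_{j\in J_v}\big(Z(1,j)-Z(v,j)\big)^2,
\]
with $\rho_v=\infty$ if $J_v=\emptyset$. Given a threshold $\eta$, the estimator is
\[
\hA(1,1)=\frac1{|S|}\sum_{v\in S}Z(v,1),\qquad S=\{v:M(v,1)=1,\ \rho_v\le\eta\},
\]
and $\hA(1,1)=0$ if $S=\emptyset$.

\begin{remark}
The pseudocode of \cite{LSSY} allows $1\in S$, while its accompanying text does not. Everything below holds under both conventions.
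\end{remark}

\section{Main Results}\label{sec:main}

\subsection{Theorem Statement}

\subsubsection{Informal Statement}
The error has a bias part and a variance part. The bias part is the search radius $\eta-2\tau^2$ plus the inaccuracy of the dissimilarities, which is about $K/\sqrt\ell$. The variance part is $\tau^2$ divided by the expected number of close rows that are observed in the target column.

\subsubsection{Formal Statement}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\eta\ge\eta'\ge2\tau^2$. Suppose that $\phi=\phi(x,\eta'-2\tau^2)$ is positive, and put $\Lambda=\min\{m-1,\,2/\phi\}$. Then
\begin{equation}\label{eq:main}
\risk(x)\le(\eta-2\tau^2)+\frac{K\big(1+\sqrt{5\log\Lambda}\big)}{\sqrt\ell}+\frac{2\tau^2}{mp\phi}+D^2e^{-(m-1)p\phi}+B\,\delta\big(\min\{\eta-\eta',K\}\big).
\end{equation}
When $m=2$, the factor $B$ may be replaced by $D^2+\tau^2$.
\end{theorem}

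\subsubsection{Comparison with the Printed Bound}
The main theorem of \cite{LSSY} asserts the following, for some absolute constants $C,c>0$. Suppose that $\eta'\ge2\sigma^2$ and
\begin{equation}\label{eq:gap}
\eta\ge\eta'+K\max\{\sqrt\gamma,\gamma\},\qquad \gamma=\frac{4\log(m-1)}{c\ell}.
\end{equation}
Then, with $k=(m-1)p\,\phi(x,\eta'-2\sigma^2)$,\footnote{In \cite{LSSY} the two terms involving $k$ carry an expectation over $x_1$, although the left side is conditioned on $x_1$. We use the pointwise form, as the lemmas there do. Integration gives the averaged form, and our counterexamples refute both.}
\begin{equation}\label{eq:printed}
\risk(x)\le(\eta-2\sigma^2)+CK\Big[\frac1{\sqrt\ell}+e^{-c\ell}\Big]+\frac2k+(D^2+1)e^{-k/8}+(m-1+D^2)\Big[\frac1{(m-1)^2}+e^{-\ell/8}\Big].
\end{equation}
The bound is vacuous if $k=0$. Its corrected form follows at once from Theorem~\ref{thm:main}.

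\begin{corollary}\label{cor:printed}
Let $0<\varepsilon\le1/2$ and $c=4\varepsilon^2/5$. Suppose that $\eta'\ge2\tau^2$, that \eqref{eq:gap} holds, and that $k=(m-1)p\,\phi(x,\eta'-2\tau^2)$ is positive. Then
\begin{equation}\label{eq:corrected}
\risk(x)\le(1+\varepsilon)(\eta-2\tau^2)+K\Big[\frac1{\sqrt\ell}+e^{-c\ell}\Big]+\frac{2\tau^2}{k}+D^2e^{-k}+\frac{D^2+\tau^2}{(m-1)^2}.
\end{equation}
\end{corollary}

\begin{proof}
Since $\Lambda\le m-1$, we have $K\sqrt{5\log\Lambda/\ell}\le\varepsilon K\sqrt\gamma\le\varepsilon(\eta-2\tau^2)$. Next,
\[
\delta\big(\min\{\eta-\eta',K\}\big)\le\delta(K)+\delta(K\sqrt\gamma)\le e^{-c\ell}+(m-1)^{-4}.
\]
Now use $B\le K$ and, for $m\ge3$, $B(m-1)^{-2}\le D^2+\tau^2$. For $m=2$, use the last sentence of Theorem~\ref{thm:main}.
\end{proof}

If $\tau\le1$, each term of \eqref{eq:corrected} after the first is at most the matching term of \eqref{eq:printed}, with $C=1$ and offset $2\tau^2$. One can also keep the leading coefficient $1$: by \eqref{eq:main}, it is enough to replace $C$ by $1+\sqrt{5\log\Lambda}$, which is bounded when $\phi$ is bounded below. None of the remaining differences can be removed.

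\begin{proposition}\label{prop:false}
For every choice of $C,c>0$, each of the following claims is false, both pointwise and after averaging over $x$.
\begin{enumerate}
\item[(a)] The assertion \eqref{eq:printed} as stated.
\item[(b)] The same assertion with $2\sigma^2$ replaced throughout by $2\tau^2$.
\item[(c)] The assertion in (b), restricted to $\tau=1$.
\end{enumerate}
The examples for (a) and (b) exhibit the need for the first two changes. In the examples for (c), $K$ is constant and the error exceeds the claimed bound by at least a constant multiple of $\sqrt{\log\Lambda/\ell}$. Thus the logarithmic term in \eqref{eq:main} has the right order.
\end{proposition}

The failure in (c) comes from Step 2 of the second lemma in the appendix of \cite{LSSY}. There a tail bound for a fixed row is applied to the farthest selected row, which depends on the data.

\subsection{Implications}

One corollary covers the three settings treated in \cite{LSSY}.

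\begin{corollary}\label{cor:cells}
Suppose that the row space, apart from a set of mass $\xi$, is partitioned into $T\ge1$ measurable cells, with $d(x,x')\le r$ whenever $x$ and $x'$ share a cell. If $\eta=2\tau^2+r+t$ with $t\ge0$, then
\[
\MSE(\hA)\le r+t+K\Bigg[\frac{1+\sqrt{5\log\min\{m-1,2T+2\}}}{\sqrt\ell}+\frac{T}{(m-1)p}+\delta\big(\min\{t,K\}\big)+\xi\Bigg].
\]
\end{corollary}

\begin{proof}
Outside the cells, $\risk\le B\le K$ by \eqref{eq:basic} below. On a cell of mass $\pi_i>0$, apply Theorem~\ref{thm:main} with $\eta'=2\tau^2+r$, so that $\phi\ge\pi_i$. Since $e^{-z}\le1/z$ and $2\tau^2+D^2\le K$, the third and fourth terms of \eqref{eq:main} total at most $K/((m-1)p\pi_i)$. Now sum with weights $\pi_i$. For the logarithmic term, Cauchy--Schwarz and the entropy bound for $T+1$ outcomes give $\sum_i\pi_i\sqrt{\log(2/\pi_i)}\le\sqrt{\log(2T+2)}$.
\end{proof}

For $\ell\ge13$ we may take $t=K\sqrt{5\log\ell/\ell}\le K$, which yields
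\begin{equation}\label{eq:rate}
\MSE(\hA)\le r+O\Big(K\Big[\sqrt{\frac{\log(T\ell)}{\ell}}+\frac T{mp}+\xi\Big]\Big).
\end{equation}
The choice $t=K\sqrt{5\log m/\ell}$, when it is at most $K$, gives \eqref{eq:rate} with $\log m$ in place of $\log(T\ell)$. This is the form used in \cite{LSSY}.

\subsubsection{Finite Types}
If $\murow$ is supported on $T$ points, then \eqref{eq:rate} holds with $r=\xi=0$.

\subsubsection{Lipschitz Latent Function on a Cube}
Let the row space be $[0,1]^q$, let $f$ be Lipschitz, and let $mp\ge1$. Use cubes of side $1/\lceil(mp)^{1/(q+2)}\rceil$ as cells. Then $r+T/(mp)=O((mp)^{-2/(q+2)})$, with a constant depending on $q$ and the Lipschitz constant. This holds for every $\murow$. In \cite{LSSY} this exponent is obtained for the uniform measure, and $2/(q+4)$ for a general one.

\subsubsection{Arbitrary Bounded Latent Function}
Fix the model, and let $mp\to\infty$ and $np^2\to\infty$. The space $L^2(\mucol)$ is separable. Hence, for any $r,\xi>0$, finitely many of its balls of radius $\sqrt r/2$ contain $f(x,\cdot)$ for all $x$ outside a set of mass at most $\xi$. (Separability plays the same role in \cite{CH}.) For fixed $\eta>2\tau^2$, apply Corollary~\ref{cor:cells} with $r=t=(\eta-2\tau^2)/2$, and then let $\xi\to0$. This gives
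\[
\limsup\MSE(\hA)\le\eta-2\tau^2.
\]
So the estimator is consistent if $\eta$ decreases to $2\tau^2$ slowly enough. The consistency result of \cite{LSSY} additionally assumes a Lipschitz function, latent spaces of bounded diameter, and $np^2\gg\log m$.

\section{Discussion}\label{sec:disc}

\subsection{Intuition}

An average is barely harmed by a few mistakes. Rejecting close rows is costly only in proportion to the \emph{fraction} rejected, and the expected fraction is a probability for a single row, however large $m$ is. Accepting far rows is costly in proportion to their number relative to the close rows. There are about $1/\phi$ far candidates for each close row, so the radius must be enlarged until the chance of a false acceptance is about $\phi$. This explains the term $K\sqrt{\log\Lambda/\ell}$.

\subsection{Future Work}

The proof uses only two facts about the dissimilarities: they do not depend on the target column, and they satisfy Lemma~\ref{lem:tail}. It would be interesting to find an equally short analysis without sample splitting, or for estimators that average over both rows and columns.

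\appendices

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Outline of the Proof}

We condition on $x_1=x$ throughout and write $d_v=d(x,x_v)$ and $z_+=\max\{z,0\}$. Let
\[
R=\{v\ge2:M(v,1)=1\},\qquad G=\{v\in R:d_v\le\eta'-2\tau^2\},\qquad g=\max\{|G|,1\}.
\]
Thus $R$ is the set of available rows and $G$ is the set of close ones among them. Lemma~\ref{lem:tail} bounds the chance of misjudging one row. Lemma~\ref{lem:loss} bounds the loss by a sum over misjudged rows, divided by $g$. We then take expectations.

\subsection{Upper Bounding the Error in One Dissimilarity}

\begin{lemma}\label{lem:tail}
Let $v\ge2$ and $0\le s\le K$. Given $x_v$, each of the events $\{\rho_v\ge d_v+2\tau^2+s\}$ and $\{\rho_v\le d_v+2\tau^2-s\}$ has probability at most $\delta(s)$.
\end{lemma}

\begin{proof}
Given $x_v$, the variables $W_j=(Z(1,j)-Z(v,j))^2/K$ are i.i.d.\ with mean $(d_v+2\tau^2)/K$, and independent of the mask. The triangle inequality gives $\|Z(1,j)-Z(v,j)\|_{\psi_2}\le2D/\sqrt{\log2}+2\sigma=\sqrt K$, so $\E e^{W_j}\le2$. For $|\lambda|\le1$, comparing power series gives
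\[
\E e^{\lambda W_j}\le1+\lambda\E W_j+\lambda^2\,\E(e^{W_j}-1)\le e^{\lambda\E W_j+\lambda^2}.
\]
Put $z=s^2/(4K^2)\le1/4$. Given $J_v$, Markov's inequality with $\lambda=\pm s/(2K)$ bounds the probability of either event by $e^{-z|J_v|}$. This bound is also true, trivially, when $J_v=\emptyset$. Since $|J_v|\sim\mathrm{Binomial}(n-1,p^2)$ and $1-e^{-z}\ge z/(1+z)\ge4z/5$,
\[
\E e^{-z|J_v|}=\big(1-p^2(1-e^{-z})\big)^{n-1}\le e^{-4\ell z/5}=\delta(s).\qedhere
\]
\end{proof}

\subsection{Upper Bounding the Conditional Loss}

Let $L$ be the conditional expectation of $(\hA(1,1)-A(1,1))^2$ given all variables except $y_1$ and the noise in column $1$. The conditioning determines $S$. If $S=\emptyset$, then $L\le D^2$. Otherwise, independence of the noise and convexity of the square give
\[
L=\int\Big(\frac1{|S|}\sum_{v\in S}\big(f(x_v,y)-f(x,y)\big)\Big)^2\mucol(dy)+\frac{\tau^2}{|S|}\le\frac{\sum_{v\in S}d_v+\tau^2}{|S|}.
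\]
In both cases,
\begin{equation}\label{eq:basic}
|S|\,L\le\tau^2+\sum_{v\in S}d_v\qquad\text{and}\qquad L\le B.
\end{equation}

\begin{lemma}\label{lem:loss}
For every $a\ge0$,
\begin{equation}\label{eq:loss}
L\le a+\frac1g\Big(\tau^2+\sum_{v\in S}(d_v-a)_++B\,|G\setminus S|\Big)+D^2\,\Ind(G=\emptyset).
\end{equation}
\end{lemma}

\begin{proof}
If $S\cup G=\emptyset$, then $L\le D^2$ and we are done. Otherwise $g\le|S\cup G|=|S|+|G\setminus S|$. Applying the two parts of \eqref{eq:basic} to the two summands,
\[
g\,(L-a)_+\le|S|\,(L-a)_++|G\setminus S|\,(L-a)_+\le\tau^2+\sum_{v\in S}(d_v-a)_++B\,|G\setminus S|.\qedhere
\]
\end{proof}

\subsection{Taking Expectations}

Put $s=K\sqrt{5\log\Lambda/\ell}$, so that $\delta(s)=1/\Lambda$. Let $a=\eta-2\tau^2+s$ and $t=\min\{\eta-\eta',K\}$.

\textbf{Step 1:} Condition on the row features and on the mask of column $1$. This fixes $R$, $G$ and every $d_v$. Lemma~\ref{lem:tail} still applies, because $\rho_v$ involves neither that mask column nor the features of other rows.
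\begin{itemize}
\item A row $v\in G$ is rejected only if $\rho_v>\eta\ge d_v+2\tau^2+t$. So $|G\setminus S|/g$ has conditional mean at most $\delta(t)$.
\item A row $v\in R$ with $w=d_v-a>0$ is accepted only if $\rho_v\le\eta=d_v+2\tau^2-(s+w)$. Here $s+w\le d_v\le K$. So its contribution to the sum in \eqref{eq:loss} has conditional mean at most
\[
w\,\delta(s+w)\le\delta(s)\,w\,\delta(w)\le\frac{K}{\Lambda\sqrt\ell},
\]
since the maximum of $w\,\delta(w)$ is $K\sqrt{5/(2e\ell)}$. No other row contributes to the sum (note that $d_1=0$).
\end{itemize}
Averaging \eqref{eq:loss} therefore gives
\begin{equation}\label{eq:avg}
\risk(x)\le a+\frac{K}{\Lambda\sqrt\ell}\,\E\frac{|R|}g+\tau^2\,\E\frac1g+D^2\,\Prb(G=\emptyset)+B\,\delta(t).
\end{equation}

\textbf{Step 2:} If $X\sim\mathrm{Binomial}(h,\pi)$ with $\pi>0$, then
\[
\E\frac1{\max\{X,1\}}\le\E\frac2{X+1}=2\int_0^1(1-\pi+\pi z)^h\,dz\le\frac2{(h+1)\pi}.
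\]
Since $|G|\sim\mathrm{Binomial}(m-1,p\phi)$, we get $\E[1/g]\le2/(mp\phi)$, and also $\Prb(G=\emptyset)\le e^{-(m-1)p\phi}$. Given $R$, we have $|G|\sim\mathrm{Binomial}(|R|,\phi)$, so $\E[|R|/g]\le2/\phi$. Also $|R|/g\le m-1$, and hence $\E[|R|/g]\le\Lambda$. Substituting in \eqref{eq:avg} proves \eqref{eq:main}.

Finally, the bound $L\le B$ was needed only when $G\setminus S\ne\emptyset$. If $m=2$, this forces $S\subseteq\{1\}$, and then $L\le D^2+\tau^2$. \qed

\section{Proof of Proposition \ref{prop:false}}\label{app:false}

Fix $C,c>0$. In all three examples $p=1$, so $\ell=n-1$, and we let $\ell\to\infty$. The noise is uniform on $\{-\tau,\tau\}$, with $\sigma=\tau/\sqrt{\log2}$. In each example \eqref{eq:gap} holds for large $\ell$.

\subsection{The Offset}

Take $\tau=1$, $m=n$, $\eta'=2\sigma^2$ and $\eta=\eta'+\ell^{-1/4}$. Let there be two equally likely row types, on which $f$ is constantly $0$ and $1/2$. The right side of \eqref{eq:printed} tends to $0$. But $d_v+2\tau^2\le2.25<2\sigma^2$. By Lemma~\ref{lem:tail} and a union bound, all rows $v\ge2$ are accepted with probability tending to $1$. Thus $\hA(1,1)\to1/4$ in probability, and $\liminf\risk(x)\ge1/16$ for both types.

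\subsection{The Scale}

Take $f\equiv0$, $D=0$, $m=2$, $\eta'=2\tau^2$ and $\eta=\eta'+1$. The claimed bound tends to $4+e^{-1/8}<5$, whatever $\tau$ is. Row $2$ is accepted with probability tending to $1$, so $\liminf\risk(x)\ge\tau^2/2$. The claim fails for $\tau=4$.

\subsection{The Logarithmic Term}

Take $\tau=D=1$ and $m=\ell^3+1$, and put
\[
\theta=\ell^{-1/4},\qquad\omega=\sqrt{\log\ell/\ell},\qquad\alpha=\sqrt{\theta+\omega},\qquad\eta'=2,\qquad\eta=2+\theta.
\]
The row types are $0,1,\dots,\ell^2$. Type $0$ has mass $1/\ell$, and the others share the remaining mass equally. A column feature $y$ is uniform on $\{-1,1\}^{\ell^2}$. We set $f(0,y)=0$ and $f(i,y)=\alpha\,y(i)$ for $i\ge1$. Every type has $k\ge\ell/2$, so the claimed bound is $\theta+O(\ell^{-1/2})$.

Fix a type $x\ne0$ for row $1$. The idea is that type $0$ lies just outside the search radius, yet is common enough that its falsely accepted rows dominate the average. Define
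\[
U_v=\frac1\ell\sum_{j\ge2}N(1,j)N(v,j),\qquad V_v=\frac1\ell\sum_{j\ge2}y_j(x)N(v,j).
\]
For large $\ell$, each of the following holds with probability $1-O(1/\ell)$.
\begin{enumerate}
\item \emph{At most $2\ell+1$ rows have type $x$.} This follows from Chebyshev's inequality.

\item \emph{No row with type outside $\{0,x\}$ is accepted.} Such a row has $d_v=2\alpha^2\ge2\theta$. By Lemma~\ref{lem:tail}, it is accepted with probability at most $\delta(\theta)=e^{-\sqrt\ell/(5K^2)}$, and we take a union bound.

\item \emph{We have $|V_v|\le3\omega$ for all $v\ge1$.} Each $V_v$ is an average of $\ell$ independent uniform signs, so Hoeffding's inequality bounds each failure probability by $2\ell^{-9/2}$.

\item \emph{At least $\ell^{7/5}$ rows $v\ge2$ have type $0$ and $U_v\ge\omega$.} The $U_v$, $v\ge2$, are independent averages of $\ell$ uniform signs, and are independent of the types. The de Moivre--Laplace theorem for large deviations \cite[Sec.~VII.6]{Feller} states that $\Prb(\sqrt\ell\,U_v\ge z)\sim1-\Phi(z)$ when $z\to\infty$ and $z=o(\ell^{1/6})$, where $\Phi$ is the standard normal distribution function. Taking $z=\sqrt{\log\ell}$ gives $\Prb(U_v\ge\omega)=\ell^{-1/2+o(1)}$. The count is therefore binomial with mean $\ell^{3/2+o(1)}$, and Chebyshev's inequality applies.
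\end{enumerate}
Suppose that all four hold. Every row counted in 4) is accepted, because for large $\ell$
\[
\rho_v=2+\alpha^2-2U_v+2\alpha(V_1-V_v)\le2+\theta-\omega+12\alpha\omega\le\eta.
\]
So $S$ consists of rows of type $0$, together with a fraction $\beta=O(\ell^{-2/5})$ of rows of type $x$. The error $\hA(1,1)-A(1,1)$ is then $-(1-\beta)\alpha\,y_1(x)$ plus centered noise, and $L\ge(1-\beta)^2\alpha^2$. As $\alpha^2=O(\ell^{-1/4})$, we conclude that
\[
\risk(x)\ge\big(1-O(\ell^{-2/5})\big)\alpha^2=\theta+\omega-o(\ell^{-1/2}).
\]
The types $x\ne0$ have total mass $1-1/\ell$, so $\MSE(\hA)$ obeys the same lower bound. This exceeds the claimed bound by at least $(1-o(1))\omega$. Since $\Lambda\sim2\ell^2$ for these types, $\omega$ has the order of $\sqrt{\log\Lambda/\ell}$. \qed

\end{document}
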